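\documentclass[final,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\normTV}[1]{\lVert #1\rVert_{TV}}
\DeclareMathOperator*{\argmin}{Arg\,min}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Exact reconstruction without dual polynomials]{Exact Reconstruction of Nonnegative Measures without Dual Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of de Castro and Gamboa: a nonnegative measure with $s$ atoms is the only signed measure of least total variation that matches its first $2s+1$ moments in a homogeneous Markov system.

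The usual proof depends on Kre\u{\i}n's theorem on nonnegative generalized polynomials with prescribed zeros. Ours needs the intermediate value theorem and the fact that $k$ homogeneous linear equations in $k+1$ unknowns have a nonzero solution. It involves no dual certificate, no determinant and no limiting argument.
\end{abstract}
\maketitle

\section*{Introduction}
\textit{Basis pursuit} \cite{CDS98} looks for a sparse vector by minimizing the $\ell_1$-norm under linear constraints. For nonnegative vectors with $s$ nonzero entries, $2s+1$ well-chosen constraints are enough; see Donoho and Tanner \cite{DT05}. De Castro and Gamboa \cite{dCG12} proved that the same count is valid for measures on an interval, with constraints taken from any homogeneous Markov system. The purpose of this paper is to deduce their theorem directly from the definition of such a system.

Here is the setting. The set $I$ is a real interval with more than one point, and $\F=\{u_0,\dotsc,u_n\}$ is a family of continuous real functions on $I$. We write $\M$ for the space of finite signed Borel measures on $I$ that integrate every $u_k$. For $I=[-1,1]$, the default choice in \cite{dCG12}, integrability is automatic. The \textit{generalized moments} of $\mu\in\M$ form the vector
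\[
\K_n(\mu)=\Big(\int_I u_0\dd\mu,\dotsc,\int_I u_n\dd\mu\Big).
\]
If $\mu=\mu^+-\mu^-$ is the Jordan decomposition, then $\normTV\mu=\mu^+(I)+\mu^-(I)$.

\subsection*{The main issue}
Given the moments of a target measure $\sigma$, \textit{generalized minimal extrapolation} is the program
\begin{equation}\label{GME}\tag{GME}
\sigma^\star\in\argmin_{\mu\in\M}\normTV\mu\quad\text{s.t.}\quad\K_n(\mu)=\K_n(\sigma).
\end{equation}
Suppose that $\F$ is a homogeneous Markov system (see \ref{Markov}), that $\sigma$ is nonnegative and supported by $s$ points, and that $n\geq2s$. Then $\sigma$ is the unique solution of \eqref{GME}, by \cite[Theorem 2.1]{dCG12}. \textit{How much of the theory of Markov systems does this require?} We show that the definition is enough.

\subsection*{Earlier proofs}
The proof in \cite{dCG12} starts from a nonnegative combination $Q$ of the $u_k$ that vanishes exactly on the support of $\sigma$. The \textit{dual polynomial} $1-cQ$ confines every minimizer to this support, and a Vandermonde system then identifies the weights. Schiebinger, Robeva and Recht \cite{SRR18} also construct a dual certificate. Eftekhari, Tanner, Thompson, Toader and Tyagi \cite{ETT21} simplify the analysis by proving uniqueness among nonnegative measures, with no norm to minimize. That statement goes back to classical moment theory \cite{KS66,KN77}, and its proof again relies on $Q$.

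For the monomials one can take $Q=\prod_i(x-x_i)^2$. For a general system one can neither multiply nor differentiate, and the existence of $Q$ is the difficult step. It is a theorem of Kre\u{\i}n, quoted without proof as \cite[Lemma 2.2]{dCG12}. In the standard construction each interior zero is split into two nearby zeros, and a determinant vanishing at these points is formed. One finds its sign, normalizes it, and extracts a limit as the zeros merge. Unwanted zeros of the limit are excluded by a second theorem, in which zeros without a sign change count twice. See \cite[Chapter I]{KS66} or \cite[Section 4.5]{dD24}.

\subsection*{Vanishing means}
We bypass $Q$. A competitor $\mu$ that does as well as $\sigma$ must be nonnegative. So $\mu-\sigma$ has constant sign on each of the $s$ atoms of $\sigma$ and on each of the at most $s+1$ gaps that they leave. We ask for a combination of the $u_k$ whose integral against $\mu-\sigma$ vanishes on each of these pieces. These conditions are \textit{linear}, and one of them follows from the others because the moments agree. If $\mu\neq\sigma$, the result is a combination with one zero too many.

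\subsection*{Related ideas}
The ingredients are not new. That fixing the total mass turns $\ell_1$-minimization into a question about nonnegative solutions is familiar for vectors \cite{BEZ08,WXT11}. Lemma \ref{key} below is a form of the classical principle that orthogonality to a Chebyshev system forces sign changes; see \cite[Chapter XI]{KS66}, or Musin \cite[Theorem 1]{Mus98}, who derives it for continuous densities from Kre\u{\i}n's theorem. Cutting the domain into intervals of constant sign is standard in the theory of variation diminishing kernels \cite[Chapter 5]{Kar68}, where the resulting matrix is studied through multiple integrals of determinants. Finally, vanishing means are used to locate zeros in \textit{histopolation}, the interpolation of averages over segments; see Bruni Bruno and Erb \cite[Proposition 3.1]{BBE23}.

Our contribution is to apply this last device to $\mu-\sigma$, treating each atom as an interval of its own, and to observe that the whole reconstruction theorem follows.

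\subsection*{Organization}
Section \ref{Means} recalls Markov systems and states our only lemma. Section \ref{Exact} contains the theorem and its consequence for basis pursuit. Section \ref{Scope} examines the hypotheses. The complete proof of the theorem consists of \ref{proof key} and \ref{proof main}, and it quotes no result from the literature above.

\section{Generalized polynomials with vanishing means}\label{Means}

\subsection{Markov systems}\label{Markov}
We keep the terminology of \cite{dCG12}. A \textit{generalized polynomial} is a combination $P=\sum_i a_iu_i$ with real coefficients. It is \textit{nontrivial} if some $a_i$ is nonzero.
\begin{description}
\item[$T$-system] The family $\{u_0,\dotsc,u_k\}$ is a $T$-system if each of its nontrivial generalized polynomials has at most $k$ distinct zeros in $I$.
\item[$M$-system] The family $\F$ is an $M$-system, or Markov system, if $\{u_0,\dotsc,u_k\}$ is a $T$-system for each $k=0,\dotsc,n$.
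\item[Homogeneous $M$-system] An $M$-system is homogeneous if $u_0$ is constant. The case $k=0$ shows that this constant is not zero.
\end{description}

\subsection{A lemma on the nullspace}
From now on a single point counts as an interval. We say that $\nu\in\M$ has \textit{constant sign} on an interval $J$ if its restriction to $J$ is a nonnegative or a nonpositive measure. Every measure has constant sign on a single point.

\begin{lemma}\label{key}
Let $\F$ be an $M$-system on $I$ and let $\nu\in\M$ satisfy $\K_n(\nu)=0$. If $I$ can be partitioned into at most $n+1$ intervals on each of which $\nu$ has constant sign, then $\nu=0$.
\end{lemma}
\begin{proof}
See \ref{proof key}.
\end{proof}

\begin{remark}
A dual polynomial excludes all competitors at once, so it must satisfy an inequality at every point of $I$. The polynomial in \ref{proof key} may depend on $\nu$. This is why finitely many linear equations suffice to produce it.
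\end{remark}

\section{Exact reconstruction of nonnegative measures}\label{Exact}

\subsection{The theorem of de Castro and Gamboa}
In the next statement the atoms need not be separated and may lie at endpoints of $I$. The competitors are arbitrary signed measures, discrete or not.

\begin{theorem}[{\cite[Theorem 2.1]{dCG12}}]\label{main}
Let $\F=\{u_0,\dotsc,u_n\}$ be a homogeneous $M$-system on $I$, and let $\sigma$ be a nonnegative measure supported by $s$ points of $I$. If $n\geq2s$, then $\sigma$ is the unique solution of \eqref{GME}.
\end{theorem}
\begin{proof}
See \ref{proof main}.
\end{proof}

\begin{remark}
In the proof, $2s+1$ is the number of atoms plus the number of gaps. If $e$ atoms are endpoints of $I$, there are $e$ fewer gaps, and $n\geq2s-e$ suffices. This is the classical \textit{index} condition, in which interior points count twice and endpoints once.
\end{remark}

\subsection{Deterministic matrices}
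The compressed sensing theorem of \cite{dCG12} follows, as it does there, by restriction to a grid.

\begin{theorem}[{\cite[Theorem 2.4]{dCG12}}]\label{matrices}
Let $\F$ be a homogeneous $M$-system on $I$, let $t_1,\dotsc,t_p\in I$ be distinct, and set $A=(u_i(t_j))_{0\leq i\leq n,\,1\leq j\leq p}$. If $x_0\in\R^p$ is nonnegative and has at most $n/2$ nonzero entries, then $x_0$ is the unique minimizer of $\lVert y\rVert_1$ subject to $Ay=Ax_0$.
\end{theorem}
\begin{proof}
See \ref{proof matrices}.
\end{proof}

\section{On the hypotheses}\label{Scope}
This section is not needed for Theorem \ref{main}. It deals with the complex families and the sets other than intervals that are mentioned in \cite{dCG12}.

\subsection{Chebyshev systems and complex families}
A small change in the proof removes the assumption on the initial segments of $\F$. This also covers the two complex examples of \cite{dCG12}.

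\begin{proposition}\label{extensions}
Let $\sigma$ be a nonnegative measure supported by $s$ points of $I$. Then $\sigma$ is the unique solution of \eqref{GME} in each of the following cases:
\begin{enumerate}[$(i)$]
\item $\F$ is a $T$-system whose span contains the constants, and $n\geq2s$;
\item $I=[-1,1)$, $u_k(x)=\exp(\imath k\pi x)$ for $0\leq k\leq n$, and $n\geq s$;
\item $I=[-1,1]$, $u_0=1$, $u_k(x)=1/(z_k-x)$ for distinct $z_1,\dotsc,z_n\in\mathbb C\setminus I$, and $n\geq2s$.
\end{enumerate}
\end{proposition}
\begin{proof}
See \ref{proof extensions}.
\end{proof}

\subsection{Are real values and intervals necessary?}
Theorem \ref{main} passes to any subset of $I$ that contains the support of $\sigma$, since this only removes competitors. However, the bound on the number of zeros does not suffice if it is assumed only on such a subset, or if the functions are complex. Our standing assumptions therefore cannot be dropped.

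\begin{proposition}\label{counter}
The conclusion of Theorem \ref{main} can fail, with $s=1$ and $n=2$,
\begin{enumerate}[$(i)$]
\item for a real homogeneous $M$-system on a set of four points;
\item for a complex homogeneous $M$-system on $[-1,1]$.
\end{enumerate}
\end{proposition}
\begin{proof}
See \ref{proof counter}.
\end{proof}

\appendix

\section{Proofs of Section \ref{Means}}

\subsection{Proof of Lemma \ref{key}}\label{proof key}
Suppose that $\nu\neq0$. Let $J_0,\dotsc,J_k$ be the intervals of the partition on which the restriction of $\nu$ is nonzero, so that $0\leq k\leq n$. Since $k$ homogeneous linear equations in $k+1$ unknowns have a nonzero solution, there is a nontrivial $P=a_0u_0+\dotsb+a_ku_k$ such that
\begin{equation}\label{means}
\int_{J_j}P\dd\nu=0
\end{equation}
for $j=1,\dotsc,k$. As $\K_n(\nu)=0$ gives $\int_IP\dd\nu=0$, equation \eqref{means} holds for $j=0$ too.

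If $P$ had no zero in some $J_j$, it would be positive throughout $J_j$ or negative throughout $J_j$, by the intermediate value theorem. This contradicts \eqref{means}, because $\nu$ is nonzero and of constant sign on $J_j$. So $P$ vanishes in each of the $k+1$ disjoint intervals $J_0,\dotsc,J_k$, which is impossible since $\{u_0,\dotsc,u_k\}$ is a $T$-system.\hfill$\square$

\section{Proofs of Section \ref{Exact}}

\subsection{Proof of Theorem \ref{main}}\label{proof main}
Let $\mu\in\M$ satisfy $\K_n(\mu)=\K_n(\sigma)$ and $\normTV\mu\leq\normTV\sigma$. We must show that $\mu=\sigma$. Since $u_0$ is a nonzero constant,
\[
\mu^+(I)+\mu^-(I)\leq\sigma(I)=\mu(I)=\mu^+(I)-\mu^-(I),
\]
so $\mu$ is nonnegative.

Let $\cS$ be the support of $\sigma$. The $s$ points of $\cS$ and the components of $I\setminus\cS$ partition $I$ into at most $2s+1\leq n+1$ intervals. The measure $\nu=\mu-\sigma$ has constant sign on each of them: this is automatic on a point, and $\nu=\mu\geq0$ on $I\setminus\cS$. Lemma \ref{key} gives $\nu=0$.\hfill$\square$

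\subsection{Proof of Theorem \ref{matrices}}\label{proof matrices}
For $y\in\R^p$ put $\mu_y=\sum_jy_j\delta_{t_j}$. The map $y\mapsto\mu_y$ is injective, and it satisfies $\K_n(\mu_y)=Ay$ and $\normTV{\mu_y}=\lVert y\rVert_1$. Apply Theorem \ref{main} to $\sigma=\mu_{x_0}$.\hfill$\square$

\section{Proofs of Section \ref{Scope}}

\subsection{Proof of Proposition \ref{extensions}}\label{proof extensions}
$(i)$ The span of $\F$ contains $1$, so the moments determine the total mass. By \ref{proof main}, it is enough to prove Lemma \ref{key} for a $T$-system. Suppose that $\nu\neq0$. Subdivide the partition until it has exactly $n+1$ nonempty intervals, and define $J_0,\dotsc,J_k$ as in \ref{proof key}. Pick a point in each of the other $n-k$ intervals. Choose a nontrivial $P=a_0u_0+\dotsb+a_nu_n$ that vanishes at these points and satisfies \eqref{means} for $j=1,\dotsc,k$; these are $n$ equations in $n+1$ unknowns. As in \ref{proof key}, $P$ also has a zero in each of $J_0,\dotsc,J_k$. It thus has $n+1$ zeros, a contradiction.

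$(ii)$ For real measures, the constraints are those of the real family formed by $1$, $\cos(k\pi x)$ and $\sin(k\pi x)$, $1\leq k\leq n$. A nontrivial combination of these $2n+1$ functions is $z^{-n}$ times a nonzero polynomial of degree at most $2n$ in $z=\exp(\imath\pi x)$. It has at most $2n$ zeros in $[-1,1)$. Since $2n\geq2s$, case $(i)$ applies.

$(iii)$ Let $Z$ be the set of the $z_k$ and their conjugates, and let $m\geq n$ be its size. The polynomial $q(x)=\prod_{z\in Z}(x-z)$ is real and has no zero in $I$. By conjugation and partial fractions, the constraints on a real measure are those of the family $\{x^j/q(x):0\leq j\leq m\}$. This is a real $T$-system whose span contains $q/q=1$, so case $(i)$ applies.\hfill$\square$

\subsection{Proof of Proposition \ref{counter}}\label{proof counter}
$(i)$ On four points $t_0,\dotsc,t_3$, let $u_0=1$ and let $(u_1,u_2)$ take the values $(0,0)$, $(1,2)$, $(2,1)$, $(-3,-3)$, in this order. The first coordinates are distinct and no three of the values are collinear. Hence $\{u_0,u_1,u_2\}$ is a homogeneous $M$-system.

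$(ii)$ Set $\omega=\exp(2\imath\pi/3)$. Let $\gamma:[-1,1]\to\mathbb C$ be a continuous injective parametrization of the polygonal path with successive vertices $0,1,\omega,\omega^2$, reached at $t_0,\dotsc,t_3$. Since $\gamma$ is injective, $\{1,\gamma,\gamma^2\}$ is a complex homogeneous $M$-system.

In both cases the measures $\delta_{t_0}$ and $\frac13(\delta_{t_1}+\delta_{t_2}+\delta_{t_3})$ have moments $(1,0,0)$ and total variation $1$. So $\sigma=\delta_{t_0}$ is not the unique solution of \eqref{GME}.\hfill$\square$

\end{document}
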